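\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Po}{\mathcal{P}}

\title{A short proof of Naghavi's boundary theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 37B05}
\keywords{Furstenberg boundary, essential extension, strongly proximal extension, universal minimal $\Gamma$-space}

\begin{document}

\begin{abstract}
Naghavi showed that an extension of a minimal $\Gamma$-space is minimal and strongly proximal exactly when the dual inclusion of $C^*$-algebras is $\Gamma$-essential, and gave two further equivalent conditions in terms of measures. We obtain the whole theorem from one elementary compactness lemma. We also give a direct proof of her negative answer to a problem of Hadwin and Paulsen, which needs no ergodic theory and works over every metrizable minimal base.
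\end{abstract}
\maketitle

\section{Introduction}

A boundary of a discrete group $\Gamma$, in the sense of Furstenberg \cite{f73}, is a minimal strongly proximal compact $\Gamma$-space. Kalantar and Kennedy \cite{kk17} connected these spaces with Hamana's theory of injective envelopes \cite{h85}: $Y$ is a boundary if and only if the inclusion $\mathbb{C}\subseteq C(Y)$ is $\Gamma$-essential. The main theorem of Naghavi's paper \cite[Theorem A]{n20} is the relative form of this result, in which boundaries give way to Glasner's strongly proximal extensions \cite{g75}. It underlies later work on crossed products \cite{au22,al26}, and a parallel theory for groupoids is developed in \cite{kklru}. The purpose of this note is to give it a simpler proof (see Theorem \ref{main}). The group need not be countable.

\begin{thmA}[Naghavi]
Let $\varphi:Y\to X$ be an extension of a minimal $\Gamma$-space $X$, and let $\tilde\varphi:C(X)\to C(Y)$ be the dual embedding. These four conditions are equivalent.
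\begin{enumerate}
\item The embedding $\tilde\varphi$ is $\Gamma$-essential.
\item $Y$ is minimal, and the Poisson map $\Po_\nu$ of $\nu\in\Prob(Y)$ is isometric whenever $\Po_\nu\tilde\varphi$ is.
\item $Y$ is minimal, and $\nu\in\Prob(Y)$ is contractible whenever $\varphi_*\nu$ is.
\item $Y$ is minimal, and $\varphi$ is strongly proximal.
\end{enumerate}
\end{thmA}

Such an extension is called a \emph{$(\Gamma,X)$-boundary}.

The proof in \cite{n20} has four ingredients. Minimality of $Y$ comes from the $\Gamma$-projectivity of the universal minimal $\Gamma$-space. Conditions (2) and (3) are linked by a theorem of Azencott \cite[Th\'eor\`eme I.2]{a70}. General equivariant maps are reduced to Poisson maps by extending a state. Finally, a lifting argument for orbit closures leads from (4) to (3). Another route starts from the description of essential extensions by invariant convex sets, due to Kennedy and Schafhauser \cite[Corollary 2.7]{ks19}. That description rests on Kadison's duality, and Milman's theorem is then needed to return from convex hulls to orbit closures.

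Our proof is a single cycle of four implications, each a few lines long. Its one tool is that a unital completely positive map on $C(Y)$ is isometric precisely when the pullbacks of a norming set of states approximate every point mass (Lemma \ref{key}). We prove this from Urysohn's lemma and compactness. The universal minimal space, projectivity, the reduction to Poisson maps and convex duality all drop out. Minimality of $Y$ needs no argument of its own, since it is the case $\nu=\delta_y$ of the contractibility condition.

The lemma is a form of the classical fact that $Y$ is the Shilov boundary of $C(Y)$, and for Poisson maps it is Azencott's theorem. Pulling back the state space is the viewpoint of \cite{ks19}, and a state lying over a point mass is already used in \cite{n20}. Condition (3) is quoted without its minimality clause in \cite{au22}. Our contribution is to show that the lemma alone carries the entire theorem.

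Hadwin and Paulsen \cite{hp11} asked whether the $\Gamma$-injective envelope of $C(X)$, for minimal $X$, is $C(L)$, where $L$ is the universal minimal $\Gamma$-space. Naghavi \cite[Theorem C]{n20} showed that this fails for boundaries over finite spaces, by combining Theorem A with Weiss's theorem on minimal models of free measure-preserving actions \cite{w12}. We replace Weiss's theorem by a short induction, which also allows a metrizable base (see Theorem \ref{hp}).

\begin{thmB}
Let $\Gamma$ be countably infinite, let $X$ be a metrizable minimal $\Gamma$-space, and let $Y$ be a $(\Gamma,X)$-boundary. Then the $\Gamma$-$C^*$-algebras $I_\Gamma(C(Y))$ and $C(L)$ are not isomorphic.
\end{thmB}

The induction produces two points of $L$ that lie in the same fibre and are not proximal. That $L$ is never proximal for such groups is a theorem of Glasner, Tsankov, Weiss and Zucker \cite[Section 11]{gtwz}, who construct minimal flows with large automorphism groups. We instead adapt Zelenyuk's local homomorphisms onto $\mathbb{N}$ \cite{z07}, treating one dense orbit point by point in the spirit of \cite{sww86}.

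Section 2 fixes the terminology. Section 3 contains the complete proof of Theorem A, followed by a comment on non-minimal bases. Theorem B is proved in Section 4.

\section{Preliminaries}

Throughout, $\Gamma$ is a discrete group with identity $e$. A \emph{$\Gamma$-space} is a nonempty compact Hausdorff space $Y$ on which $\Gamma$ acts by homeomorphisms. It is \emph{minimal} if all orbits are dense. We identify the set $\Prob(Y)$ of Radon probability measures with the state space of $C(Y)$ and give it the weak* topology. A measure $\nu$ is \emph{contractible} if $\overline{\Gamma\nu}$ contains every point mass. In particular, $\delta_y$ is contractible if and only if $\Gamma y$ is dense.

An \emph{extension} of $\Gamma$-spaces is a continuous equivariant surjection $\varphi:Y\to X$. We write $\tilde\varphi(f)=f\circ\varphi$ and $\varphi_*\nu=\nu\circ\tilde\varphi$. Thus $\varphi_*\nu=\delta_x$ means that $\nu$ is supported in the closed set $\varphi^{-1}(x)$. The extension is \emph{strongly proximal} if $\overline{\Gamma\nu}$ contains some point mass whenever $\nu$ is supported in a fibre.

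An \emph{operator system} $\V$ is a self-adjoint subspace of a unital $C^*$-algebra that contains the unit. Its states form a weak* compact set. Unital completely positive (u.c.p.) maps, and states in particular, are completely contractive \cite[Chapter 3]{p02}. A \emph{$\Gamma$-map} is an equivariant u.c.p. map between operator systems on which $\Gamma$ acts by unital order isomorphisms. A completely isometric $\Gamma$-map $\iota$ is \emph{$\Gamma$-essential} if a $\Gamma$-map $\theta$ is completely isometric whenever $\theta\iota$ is. The \emph{Poisson map} of $\nu\in\Prob(Y)$ is the $\Gamma$-map
\[
\Po_\nu:C(Y)\to\ell^\infty(\Gamma),\qquad \Po_\nu(f)(s)=(s\nu)(f).
\]
Note that $\Po_\nu\tilde\varphi=\Po_{\varphi_*\nu}$.

\section{Boundaries and point masses}

\begin{definition}
A set $S$ of states on an operator system $\V$ is \emph{norming} if $\|a\|=\sup_{\tau\in S}\tau(a)$ for all positive $a\in\V$.
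\end{definition}

We need two examples: the set of all states on $\V$, and the set of point evaluations on $\ell^\infty(\Gamma)$.

\begin{lemma}\label{key}
Let $\theta:C(Y)\to\V$ be u.c.p., let $S$ be a norming set of states on $\V$, and let $K\subseteq\Prob(Y)$ be the closure of $\{\tau\theta:\tau\in S\}$. Then $\theta$ is isometric if and only if $K$ contains every point mass, and in that case $\theta$ is completely isometric.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is isometric, and fix $y\in Y$. For continuous $f:Y\to[0,1]$ with $f(y)=1$, we have $\max_{\mu\in K}\mu(f)=\|\theta(f)\|=1$. So the compact set $K_f=\{\mu\in K:\mu(f)=1\}$ is nonempty. Since $K_{fg}\subseteq K_f\cap K_g$, some $\mu$ belongs to every $K_f$. By Urysohn's lemma, $\mu$ vanishes on each compact set that misses $y$. Hence $\delta_y=\mu\in K$.

Conversely, let $[f_{ij}]\in M_n(C(Y))$. The inequality $\|[\mu(f_{ij})]\|\le\|[\theta(f_{ij})]\|$ holds for $\mu=\tau\theta$, and so for all $\mu\in K$. If $K$ contains every point mass, then
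\[
\|[f_{ij}]\|=\sup_{y\in Y}\|[f_{ij}(y)]\|\le\|[\theta(f_{ij})]\|\le\|[f_{ij}]\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $\varphi:Y\to X$ be an extension of a minimal $\Gamma$-space $X$. These four conditions are equivalent.
\begin{enumerate}
\item The embedding $\tilde\varphi$ is $\Gamma$-essential.
\item For $\nu\in\Prob(Y)$, the map $\Po_\nu$ is isometric whenever $\Po_\nu\tilde\varphi$ is.
\item A measure $\nu\in\Prob(Y)$ is contractible whenever $\varphi_*\nu$ is.
\item $Y$ is minimal, and $\varphi$ is strongly proximal.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. If $\Po_\nu\tilde\varphi$ is isometric, it is completely isometric by Lemma \ref{key}, so (1) applies to the $\Gamma$-map $\Po_\nu$.

$(2)\Rightarrow(3)$. For $\theta=\Po_\nu$ and $S$ the point evaluations, the set $K$ of the lemma is $\overline{\Gamma\nu}$. So a Poisson map is isometric exactly when its measure is contractible. As $\Po_\nu\tilde\varphi=\Po_{\varphi_*\nu}$, condition (3) restates (2).

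$(3)\Rightarrow(4)$. Let $\nu$ be supported in a fibre. Then $\varphi_*\nu$ is a point mass, which is contractible because $X$ is minimal. Hence $\nu$ is contractible. This gives strong proximality, and for $\nu=\delta_y$ it gives minimality of $Y$.

$(4)\Rightarrow(1)$. Let $\theta:C(Y)\to\V$ be a $\Gamma$-map with $\theta\tilde\varphi$ isometric. The set $K=\{\tau\theta:\tau\text{ a state on }\V\}$ is compact and $\Gamma$-invariant. By the lemma applied to $\theta\tilde\varphi$, the compact set $\varphi_*K$ contains a point mass, so some $\nu\in K$ is supported in a fibre. Then $K$ contains one point mass by strong proximality, and all of them by minimality. By the lemma, $\theta$ is completely isometric.
\end{proof}

Since (4) includes minimality of $Y$, adding this clause to (2) and (3) changes nothing. This completes the proof of Theorem A.

\medskip

A side remark in the introduction of the arXiv version of \cite{n20} asserts that conditions (1)--(3) of Theorem \ref{main} stay equivalent when $X$ is not minimal. This needs an adjustment. Let $\Gamma$ act trivially on $X=\{0,1\}$ and on $Y=X\times\{0,1\}$. No measure on $X$ is contractible, so (2) and (3) hold vacuously, whereas restriction to $X\times\{0\}$ shows that (1) fails.

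The remedy is to use one measure in each fibre (compare \cite[Corollary 2.7]{ks19} and \cite[Section 4.3]{kklru}). For arbitrary $X$, condition (1) holds if and only if, for every family $(\nu_x)_{x\in X}$ with $\varphi_*\nu_x=\delta_x$, the closure of $\bigcup_x\Gamma\nu_x$ contains all point masses. For necessity, apply (1) and Lemma \ref{key} to the $\Gamma$-map $\theta:C(Y)\to\ell^\infty(\Gamma\times X)$, $\theta(f)(s,x)=(s\nu_x)(f)$, where $\Gamma$ translates the first variable. For sufficiency, observe that the set $K$ in the proof of $(4)\Rightarrow(1)$ contains such a family.

\section{The Hadwin--Paulsen problem}

In this section $\Gamma$ is countably infinite. Finite groups must be excluded, since for them $X=Y=L=\Gamma$ satisfies $I_\Gamma(C(Y))=C(L)$.

We realize $L$ as a minimal left ideal of the semigroup $\beta\Gamma$, in which right multiplications are continuous. In particular, clopen sets form a base for the topology of $L$. We use two standard facts \cite{e60,hs98}. First, $L$ contains an idempotent $u$, and $qu=q$ for all $q\in L=(\beta\Gamma)u$. Second, $\Gamma$ acts freely on $\beta\Gamma$. (Given $s\neq e$, colour $\Gamma$ with three colours so that $t$ and $st$ always differ, and extend the colouring continuously.) Thus $L$ is infinite and minimal, so it has no isolated points. Every neighbourhood of $u$ therefore contains a point $tu$ with $t\in\Gamma\setminus\{e\}$.

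\begin{lemma}\label{pair}
Let $\psi$ be a continuous map from $L$ to a metric space $(X,d)$. There are $v\in L$ and a continuous function $f:L\to\{\pm1\}$ such that $\psi(v)=\psi(u)$ and $f(sv)=-f(su)$ for all $s\in\Gamma$.
\end{lemma}

\begin{proof}
We move the points of $\Gamma u$ to $u$ one at a time, each together with a neighbourhood, and let $f$ record the parity of the number of moves.

We construct elements $t_n\in\Gamma$, maps $r_n:L\to L$ that agree near each point with an element of $\Gamma$, locally constant functions $N_n:L\to\mathbb{Z}$, and decreasing clopen neighbourhoods $U_n$ of $u$, such that
\begin{equation}\label{ind}
r_n(t_nq)=r_n(q)=q,\quad N_n(q)=0,\quad N_n(t_nq)=N_n(t_nu)\qquad(q\in U_n).
\end{equation}
Start with $t_0=e$, $r_0=\mathrm{id}$, $N_0=0$ and $U_0=L$. Let $t_1,t_3,t_5,\ldots$ enumerate $\Gamma$. At an even stage $n\geq2$, choose $t_n\ne e$ with $t_nu\in U_{n-1}$ and $d(\psi(t_nu),\psi(u))<1/n$.

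At any stage $n\geq 1$, write $r_{n-1}(t_nu)=gu$ with $g\in\Gamma$. If $g=e$, put $W=\emptyset$. Otherwise let $W\subseteq L$ be a clopen set containing $gu$ but not $u$. Define
\[
\bigl(r_n(q),N_n(q)\bigr)=
\begin{cases}
\bigl(g^{-1}r_{n-1}(q),\,N_{n-1}(q)+1\bigr)&\text{if }r_{n-1}(q)\in W,\\
\bigl(r_{n-1}(q),\,N_{n-1}(q)\bigr)&\text{otherwise.}
\end{cases}
\]
Then $r_n(t_nu)=r_n(u)=u$ and $N_n(u)=0$. By freeness, $r_n$ agrees with $t_n^{-1}$ near $t_nu$ and with $e$ near $u$. So \eqref{ind} holds on a small enough clopen neighbourhood $U_n\subseteq U_{n-1}$ of $u$. If $n$ is even, \eqref{ind} at stage $n-1$ gives $g=t_n$ and $N_n(t_nu)=1$.

For $m\ge n$, the difference $N_m(q)-N_n(q)$ depends only on $r_n(q)$, and it vanishes when $r_n(q)=u$. Hence $N_m(tu)$ is eventually equal to a constant $N(t)$ for each $t\in\Gamma$, and $N(t_n)=N_n(t_nu)$. Together with \eqref{ind}, the same observation gives
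\[
N(t_nt)=N(t_n)+N(t)\qquad\text{whenever }tu\in U_n.
\]
Let $f:\beta\Gamma\to\{\pm1\}$ be the continuous extension of $(-1)^N$. If $t\in\Gamma$ tends to $q\in U_n$ in $\beta\Gamma$, then $tu\to qu=q$, so eventually $tu\in U_n$. Therefore
\begin{equation}\label{mult}
f(t_nq)=f(t_n)f(q)\qquad(q\in U_n).
\end{equation}

In particular, $f(t_nu)=-f(u)$ for even $n\ge2$. Let $v$ be a cluster point of the sequence $t_2u,t_4u,\ldots$. Then $f(v)=-f(u)$, $\psi(v)=\psi(u)$, and $v$ lies in every $U_n$. Each $s\in\Gamma$ is some $t_n$, so \eqref{mult} yields $f(sv)=f(s)f(v)=-f(s)f(u)=-f(su)$.
\end{proof}

The only property of the $\Gamma$-injective envelope that we need is that $I_\Gamma(C(Y))$ is a $\Gamma$-$C^*$-algebra in which $C(Y)$ embeds by a $\Gamma$-essential $*$-homomorphism \cite[Section 2]{h85}.

\begin{theorem}\label{hp}
If $X$ is a metrizable minimal $\Gamma$-space and $Y$ is a $(\Gamma,X)$-boundary, then the $\Gamma$-$C^*$-algebras $I_\Gamma(C(Y))$ and $C(L)$ are not isomorphic.
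\end{theorem}

\begin{proof}
Otherwise there are $\Gamma$-essential $*$-homomorphisms $C(X)\to C(Y)\to C(L)$. Their composite is $\Gamma$-essential, and it is dual to an extension $\psi:L\to X$. Take $v$ and $f$ from Lemma \ref{pair}. The measure $\nu=\frac12(\delta_u+\delta_v)$ is supported in a fibre, so $\overline{\Gamma\nu}$ contains a point mass by Theorem \ref{main}. This is impossible, because $(s\nu)(f)=0$ for all $s\in\Gamma$, while $f$ vanishes nowhere.
\end{proof}

\end{document}
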